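\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case~#1.}}

\begin{document}
\title[Long cycles in graphs with no $K_{k,t}$ minor]{Long cycles in $k$-connected graphs with no $K_{k,t}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that every $k$-connected graph on $n$ vertices with no $K_{k,t}$ minor has a cycle of length at least $n^{\beta}$, where $k\ge2$ and $\beta>0$ depends only on $k$ and $t$. This was known for $k\le3$, the case $k=3$ being a former conjecture of Thomas, whereas for $k\ge4$ the known bound was logarithmic. For $k=4$, a cycle of length at least $\frac15(n/t)^{1/3}$ is found. As a consequence, the minor-closed classes whose $k$-connected members have polynomially long cycles are characterized.
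\end{abstract}

\section{Introduction}

High connectivity alone does not force a long cycle, but it often does so once a minor is excluded. The first examples come from planar graphs. Tutte~\cite{Tutte} proved that $4$-connected planar graphs are hamiltonian, and Thomassen~\cite{Thomassen} that they are hamiltonian-connected. Lo~\cite{Lo} recently determined the structure of the graphs with no $K_{3,4}$ minor and carried both theorems over to that class.

With connectivity three, one can only ask for a cycle whose length is a power of the number $n$ of vertices. Moon and Moser~\cite{MM} constructed $3$-connected planar graphs of circumference $O(n^{\log_32})$. Jackson and Wormald~\cite{JW} gave the first polynomial lower bound, and Chen and Yu~\cite{CY} matched the exponent $\log_32$.

Thomas conjectured that planarity can be replaced by the exclusion of $K_{3,t}$, at the price of an exponent depending on $t$. Chen, Sheppardson, Yu, and Zang~\cite{CSYZ} proved this, and also showed that $2$-connected graphs with no $K_{2,t}$ minor have cycles of linear length. Later, Chen, Yu, and Zang~\cite{CYZ} obtained an exponent independent of $t$, as had been conjectured by Seymour and Thomas.

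For general $k\ge2$, the graphs $K_{k,t}$ with $t\ge k$ are $k$-connected and have circumference $2k$, so one of them has to be excluded. Chen, Egawa, Kawarabayashi, Mohar, and Ota~\cite{CEKMO} proved that the toughness of $k$-connected graphs with no $K_{k,t}$ minor is bounded away from zero, and deduced that their circumference is $\Omega(\log n)$. The logarithmic bound is now known for all $2$-connected graphs of given positive toughness~\cite{SV}. Positive toughness cannot give more, since there are $3$-connected $1$-tough graphs of logarithmic circumference~\cite{BHJV}. These results leave open the analogue of Thomas's conjecture for higher connectivity. To our knowledge, the logarithmic bound has not been improved for any $k\ge4$.

\begin{problem}\label{prob}
Let $k\ge4$. Is the circumference of every $k$-connected graph with no $K_{k,t}$ minor bounded below by a positive power of its order?
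\end{problem}

The purpose of this paper is to answer this question for every $k$.

\begin{theorem}\label{thm:main}
For all integers $k\ge2$ and $t\ge1$ there exists $\beta>0$ such that every $k$-connected graph on $n$ vertices with no $K_{k,t}$ minor has a cycle of length at least $n^{\beta}$.
\end{theorem}

The proof bears some resemblance to the strategy of~\cite{Lo}, although no theorem of that paper is needed. There, a well-chosen subdivision is fixed, and the remaining edges either create a $K_{3,4}$ minor or line up along paths, called spines. Moreover, a piece attached at a $3$-cut is treated as a supply of vertices for the large side of $K_{3,4}$, and it is carried along three disjoint paths to another cut, where the supplies add up. Our argument is recursive. In each connected part of the graph we fix a subgraph, called a frame. Either many of the pieces attached to the frame line up, and their long paths join into a much longer one, or a substantial share of them can be carried to the boundary of the part. As fewer than $t$ pieces can be attached to the same $k$ connected sets, the second outcome cannot occur too often.

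For $k=4$, a separate argument gives an exponent independent of $t$.

\begin{theorem}\label{thm:four}
Every $4$-connected graph on $n$ vertices with no $K_{4,t}$ minor has a cycle of length at least $\frac15(n/t)^{1/3}$.
\end{theorem}

We give two applications. The first is a dichotomy for minor-closed classes.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal C$ be a minor-closed class of graphs and let $k\ge2$. Then exactly one of the following holds:
\begin{itemize}
\item $\mathcal C$ contains $K_{k,t}$ for every $t$, and hence contains arbitrarily large $k$-connected graphs of circumference $2k$.
\item There exists $\beta>0$ such that every $k$-connected graph in $\mathcal C$ on $n$ vertices has circumference at least $n^\beta$.
\end{itemize}
\end{theorem}

The second concerns the Colin de Verdi\`ere parameter $\mu$. Since the planar graphs are those with $\mu\le3$, it extends the theorem of Jackson and Wormald.

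\begin{theorem}\label{thm:mu}
For every $k\ge3$ there exists $\beta>0$ such that every $k$-connected graph $G$ on $n$ vertices with $\mu(G)\le k$ has circumference at least $n^\beta$. Moreover, every $4$-connected linklessly embeddable graph on $n$ vertices has circumference at least $\frac18n^{1/3}$.
\end{theorem}

\subsection*{Organization of the paper}

Section~\ref{sec:def} contains the terminology. In Section~\ref{sec:frames} we define frames and prove their two main properties. These are used in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:four} is proved in Section~\ref{sec:four}, which is independent of the two preceding sections. In Section~\ref{sec:app} we deduce Theorems~\ref{thm:dichotomy} and~\ref{thm:mu}, and show that the exponent in Theorem~\ref{thm:main} must depend on $k$.

\section{Definitions and notation}\label{sec:def}

All graphs are finite and simple. The \emph{length} of a path or cycle is its number of edges, and the \emph{circumference} of a graph is the length of a longest cycle. A \emph{block} is a maximal $2$-connected subgraph or a bridge together with its ends. We write $[r]:=\{1,\dots,r\}$.

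A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. We identify components with their vertex sets. For a set $A$ of vertices, $N(A)$ denotes the set of vertices outside $A$ that have a neighbor in $A$. Two disjoint sets are \emph{adjacent} if some edge joins them. A graph has a $K_{k,t}$ minor if and only if it has pairwise disjoint connected sets $X_1,\dots,X_k,Y_1,\dots,Y_t$ with every $X_i$ adjacent to every $Y_j$.

For a vertex $v\notin A$, an \emph{$r$-fan} from $v$ to $A$ consists of $r$ paths from $v$ to $A$ that pairwise share only $v$ and have no internal vertex in $A$.

The theorems of Menger, Hall, Dilworth, Mirsky, and Erd\H os and Szekeres are used without reference. We also use the following standard fact: if a family of subtrees of a tree has no $r$ pairwise disjoint members, then some set of fewer than $r$ vertices meets every member.

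\section{Frames}\label{sec:frames}

In this section $B$ is an arbitrary connected graph, and all neighborhoods are taken in $B$.

\subsection{Necklaces and trellises}

Let $u$ and $v$ be distinct vertices of $B$. All paths from $u$ to $v$ traverse the same blocks $H_1,\dots,H_p$ in the same order, entering $H_i$ at a vertex $c_{i-1}$ and leaving it at a vertex $c_i$, where $c_0=u$ and $c_p=v$. Let $C_i:=H_i$ if $H_i$ has only one edge, and otherwise let $C_i$ be a cycle of $H_i$ through $c_{i-1}$ and $c_i$. We call $C_1\cup\dots\cup C_p$ a \emph{necklace} from $u$ to $v$. Its \emph{skeleton} is obtained by deleting one edge from each of these cycles.

Now suppose that $u$ and $v$ are joined by three internally disjoint paths, and let $P$ be any path from $u$ to $v$. Choose three such paths $R_1,R_2,R_3$, called \emph{rails}, with as few edges outside $P$ as possible, and let $\Theta$ be their union. We call $P\cup\Theta$ a \emph{trellis}. A \emph{rung} is a subpath of $P$ of positive length that has its ends in $\Theta$ and has no edge or internal vertex in $\Theta$.

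No rung has both ends on one rail. Indeed, the part of the rail between these ends would contain an edge outside $P$, and replacing that part by the rung would contradict the choice of the rails. Thus every rung joins internal vertices of two distinct rails.

Direct $P$ from $u$ to $v$. Deleting the last vertex of a rung leaves a path, which we call a \emph{tooth}. Distinct teeth are disjoint. The \emph{skeleton} of the trellis is the union of $R_1$, $R_2-v$, $R_3-v$, and the teeth.

A \emph{frame} is a necklace or a trellis. In both cases the skeleton is a spanning tree of the frame with maximum degree at most four.

\subsection{Shunts}

Let $Z$ be a frame with skeleton $F$. A \emph{shunt} is a path of $B$ of positive length that has both ends, and no internal vertex, in $Z$. In particular, every edge of $F$ is a shunt. The \emph{span} of a shunt is the path of $F$ between its ends. A family of shunts is \emph{independent} if the shunts are pairwise disjoint and so are their spans.

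The next lemma joins many independent shunts together. The use of two rails for a zigzag and a third for the return goes back to Bondy and Locke~\cite{BL}.

\begin{lemma}\label{lem:shunts}
Let $Z$ be a frame in $B$ with $r\ge6$ independent shunts. Then one of the following holds:
\begin{itemize}
\item Some cycle of $B$ contains at least $r^{1/4}/10$ of the shunts.
\item $Z$ is a necklace and, for at least $\sqrt r$ indices $i$, the block $H_i$ has a path from $c_{i-1}$ to $c_i$ that contains one of the shunts.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the two kinds of frames separately.

\case{1} $Z$ is a necklace.
\smallskip

A shunt either equals its span or forms a cycle with it. Hence both lie in one block $H_i$, and the span lies in $C_i$. If some $H_i$ contains at least $\sqrt r$ of the shunts, then $C_i$ is a cycle, and we replace their spans in $C_i$ by the shunts.

Otherwise at least $\sqrt r$ blocks $H_i$ contain a shunt $Q$. The graph $C_i\cup Q$ is a single edge or is $2$-connected, so it has a path from $c_{i-1}$ to $c_i$ through a given edge of $Q$. This path contains all of $Q$.

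\case{2} $Z$ is a trellis.
\smallskip

At most one span contains $u$. Every other span either has edges in exactly one rail or lies in a tooth.

Suppose that at least $r/3$ spans are of the first kind. We may assume that at least $r/9$ of them have edges in $R_1$. Each of these meets $R_1$ in a subpath of positive length, which we replace by the union of the shunt and the rest of the span. The resulting path from $u$ to $v$ forms the required cycle with $R_2$.

So we may assume that at least $r':=r/3$ spans lie in teeth. Replace these spans by their shunts, and keep the name rung for the modified paths. Every rung lies on a cycle, so we are done if one rung contains $\sqrt{r'}$ shunts. Otherwise at least $\sqrt{r'}$ rungs contain a shunt. A third of these join the same two rails, say $R_1$ and $R_2$, and by taking every second one along $P$ we make them disjoint. By the Erd\H os--Szekeres theorem, there are $s\ge(\sqrt{r'}/6)^{1/2}$ of them, with ends $x_i\in V(R_1)$ and $y_i\in V(R_2)$, such that $x_1,\dots,x_s$ occur in this order on $R_1$ and $y_1,\dots,y_s$ occur in this order or its reverse on $R_2$.

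For each $i\le s/2$, replace the part of $R_1$ between $x_{2i-1}$ and $x_{2i}$ by the two rungs at these vertices and the part of $R_2$ between $y_{2i-1}$ and $y_{2i}$. Together with $R_3$, this gives a cycle through $2\lfloor s/2\rfloor$ of the rungs. If $s=1$, take a cycle through the single rung instead. In either case the cycle contains at least $s/2\ge r^{1/4}/10$ shunts.
\end{proof}

\subsection{Separating frames}

We say that a frame $Z$ \emph{separates} sets $W_1,\dots,W_K\subseteq V(B)$ if they are pairwise disjoint and no component of $B-V(Z)$ meets two of them. The sets are allowed to meet $Z$. We show that some frame separates many sets of linear size, beginning with a special case.

\begin{lemma}\label{lem:cohesive}
Let $K\ge1$ and $\eta:=4^{-K-1}$, and let $M\subseteq V(B)$ with $|M|\ge1/\eta$. Suppose that for every set $S$ of at most two vertices, some component of $B-S$ contains at least $(1-\eta)|M|$ vertices of $M$. Then some trellis separates $K$ sets of size at least $\eta|M|$.
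\end{lemma}

\begin{proof}
The \emph{mass} of a set is the number of vertices of $M$ in it. A connected set $A$ with $|N(A)|\le2$ is a component of $B-N(A)$, so its mass is at most $\eta|M|$ or at least $(1-\eta)|M|$. In the first case we call $A$ \emph{small}. A vertex is \emph{central} if it lies in no small set.

We claim that every connected set $U$ of mass greater than $\eta|M|$ contains a central vertex. Suppose not, and let $A$ be a maximal small set meeting $U$. As $U\not\subseteq A$, there is a vertex $a\in U\cap N(A)$, and $a$ lies in a small set $A'$. By maximality, $A\not\subseteq A'$. Since $A\cup A'$ is connected, $A$ contains a vertex of $N(A')$. It follows that $|N(A\cup A')|\le2$. The mass of $A\cup A'$ is at most $2\eta|M|<(1-\eta)|M|$, so $A\cup A'$ is small, a contradiction.

Next, any two central vertices $u,v$ are joined by three internally disjoint paths. If they are not adjacent, this holds because a set of at most two vertices separating them would leave one of them in a small component. If they are adjacent and the paths do not exist, then a set $S$ of at most one vertex separates them in $B-uv$. The component of $B-(S\cup\{v\})$ containing $u$ and the component of $B-(S\cup\{u\})$ containing $v$ are then disjoint, so one of them is small, a contradiction.

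Take a depth-first search tree of $B$ rooted at a central vertex $u$. Let $v_0v_1v_2\cdots$ be the path from $v_0=u$ to a leaf that always proceeds to a child whose subtree has the largest mass. Partition $V(B)$ into a list of \emph{items}: first $\{v_0\}$, then the subtrees at the children of $v_0$ other than $v_1$, then $\{v_1\}$, then the subtrees at the children of $v_1$ other than $v_2$, and so on. Remove the items in this order. As long as the remaining mass is at least two, the next item carries at most half of it.

For $i=1,\dots,K$, form $W_i$ by removing items until the remaining mass has dropped to at most half of what it was when $W_i$ was begun. At that moment more than a quarter is still left. Hence each $W_i$ has mass at least $4^{-K}|M|$, and so does the remainder after $W_K$. Let $v_j$ be the vertex of the path to which the last item of $W_K$ belongs or is attached. Then $j\ne0$, for otherwise every component of $B-u$ would have mass at most $|M|/2$.

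The subtree at $v_j$ contains the remainder, and therefore contains a central vertex $v\ne u$. Let $P$ be the tree path from $u$ to $v$, and extend $P$ to a trellis $Z$. Every edge of $B$ joins a vertex to one of its ancestors. So each item used in $W_1,\dots,W_K$ is a vertex of $P$ or a component of $B-\{v_0,\dots,v_j\}$. Thus $Z$ separates $W_1,\dots,W_K$.
\end{proof}

\begin{proposition}\label{pro:frame}
For every $K\ge1$ there exist $\delta\in(0,1)$ and $m_0$ such that every connected graph $B$ on $m\ge m_0$ vertices has a frame that separates $K$ sets of size at least $\delta m$.
\end{proposition}

\begin{proof}
Put $\eta:=4^{-K-1}$, $\varepsilon:=\eta/(5K)$, and $\delta:=(\varepsilon/2)^{K+2}$, and let $m$ be sufficiently large. A \emph{side} is a connected set $A$ such that $V(B)\setminus A$ is connected and $|N(A)|\le2$.

Choose $u$ such that $B-u$ is connected, and start with the side $A_0:=V(B)\setminus\{u\}$. Given $A_i$, let $A\subseteq A_i$ be a minimal side with $|A|>|A_i|/2$. If $A$ properly contains a side of size at least $\varepsilon|A|$, let $A_{i+1}$ be such a side, and note that $\varepsilon|A_i|/2\le|A_{i+1}|\le|A_i|/2$. Otherwise stop.

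\case{1} The process reaches $A_K$.
\smallskip

The sets $W_i:=A_{i-1}\setminus A_i$ with $i\in[K]$ have size at least $\delta m$. It suffices to find a necklace that contains $N(A_i)$ for every $i\in[K]$. Choose $v\in A_K$, and let $H_j$ and $c_j$ be as in the definition of a necklace from $u$ to $v$. If $N(A_i)$ is a single vertex, then this vertex lies on every path from $u$ to $v$, and so it is one of the $c_j$.

Suppose that $N(A_i)=\{a,b\}$. Both $A_i$ and its complement are connected, so every edge between them lies on a cycle through $a$ and $b$. Hence all these edges lie in one block. Every path from $u$ to $v$ uses one of them, so this block is some $H_j$, and $c_{j-1}\notin A_i$ and $c_j\in A_i$. We \emph{assign} $A_i$ to $H_j$.

Let $A'$ be the largest side assigned to a given block $H_j$. The graph $H_j-A'$ has at least two vertices, and it is connected because the complement of $A'$ is. So it has an edge incident with $c_{j-1}$. Let $C_j$ be a cycle of $H_j$ through this edge and $c_j$. For every side $A_i$ assigned to $H_j$, the cycle $C_j$ has a vertex in $A_i$ and two vertices outside $A_i$, and therefore contains both vertices of $N(A_i)$. Choosing the other $C_j$ arbitrarily, we obtain the required necklace.

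\case{2} The process stops earlier, at a side $A$.
\smallskip

Then $\varepsilon|A|\ge\delta m$. Call a side \emph{inner} if it is properly contained in $A$. Every inner side has fewer than $\varepsilon|A|$ vertices.

Suppose that, for some set $S'$ of at most two vertices, the components of $B-S'$ that are inner sides have at least $2K\varepsilon|A|$ vertices in total. From these components we can form $K$ disjoint unions, each of size between $\varepsilon|A|$ and $2\varepsilon|A|$. Any necklace containing $S'$ separates them. So we may assume that there is no such set $S'$.

We show that Lemma~\ref{lem:cohesive} applies with $M=A$, which will finish the proof. Let $|S|\le2$. As $4K\varepsilon|A|+2\le\eta|A|$, it suffices to find a component of $B-S$ that misses at most $4K\varepsilon|A|+2$ vertices of $A$. This is clear if $S\cap A=\emptyset$.

If $|S\cap A|=2$, let $D$ be the component of $B-S$ that contains the complement of $A$. Every component of $B-N(D)$ other than $D$ is an inner side. Hence $D$ misses at most $2K\varepsilon|A|+2$ vertices of $A$.

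Finally, let $S\cap A=\{s\}$, and consider the components of $B[A]-s$. Each of them is adjacent to $s$. One that is a side is therefore a component of $B-\{a,s\}$ for some $a\in N(A)$, so these have at most $4K\varepsilon|A|$ vertices in total. If $N(A)=\{a\}$, then a component that is not a side contains all neighbors of $a$ in $A$, so there is at most one. If $N(A)=\{a,b\}$, then a component that is not a side is adjacent to both $a$ and $b$, and one of these two vertices is not in $S$. In either case, the components that are not sides lie in a single component of $B-S$.
\end{proof}

\section{$k$-connected graphs with no $K_{k,t}$ minor}\label{sec:main}

Throughout this section, $k\ge2$ and $G$ is a $k$-connected graph with no $K_{k,t}$ minor. Neighborhoods are taken in $G$, and constants depend only on $k$ and $t$.

\subsection{Bundles}

A \emph{region} is a connected set $B$ with $|V(G)\setminus B|\ge k$. Every non-empty subset $A$ of a region satisfies $|N(A)|\ge k$.

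A \emph{bundle} in a region $B$ consists of pairwise disjoint connected sets of two kinds:
\begin{itemize}
\item for each $z\in N(B)$, a \emph{sheet} $X_z$ with $z\in X_z\subseteq B\cup\{z\}$;
\item some subsets of $B$, called \emph{bodies}.
\end{itemize}
Each body $Y$ comes with $k$ distinct vertices of $N(B)$, called its \emph{legs}, and with a real number $f\ge1$, called its \emph{value}. We require that, for any two legs $x$ and $y$ of $Y$, the graph $G[Y]$ has a path on at least $f$ vertices whose first vertex has a neighbor in $X_x$ and whose last vertex has a neighbor in $X_y$. The \emph{weight} of a body of value $f$ is $f^{10k}$, and the \emph{weight} of a bundle is the sum of the weights of its bodies.

A body is adjacent to the sheets of all its legs. So no $t$ bodies of a bundle have the same set of legs. Every region $B$ has a bundle of weight one, in which $B$ is the only body and all sheets are single vertices.

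\subsection{Joining bodies}

We first turn many independent shunts into a single body of large value.

\begin{lemma}\label{lem:join}
There is a constant $r^*$ with the following property. Let $B$ be a region, and suppose that some frame in $G[B]$ has $r\ge r^*$ independent shunts, each of length at least $f\ge1$. Then $B$ has a bundle of weight at least $r^{2k}f^{10k}$.
\end{lemma}

\begin{proof}
We take $B$ as the only body and single vertices as sheets, and find legs for which the value is $r^{1/5}f$. Apply Lemma~\ref{lem:shunts}.

\case{1} $G[B]$ has a cycle $C$ of length at least $r^{1/4}f/10$.
\smallskip

For large $r^*$, the cycle has at least $k$ vertices. So there are $k$ disjoint paths from $V(C)$ to $V(G)\setminus B$ with no internal vertex in either set. Take their last vertices as the legs. Any two of the paths are joined by an arc of $C$ on at least $r^{1/4}f/20\ge r^{1/5}f$ vertices, as required.

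\case{2} The frame is a necklace, and at least $\sqrt r$ of the blocks $H_i$ have a path of length at least $f$ from $c_{i-1}$ to $c_i$.
\smallskip

Put $h:=\lfloor(\sqrt r-1)/(4k)\rfloor$ and $q:=2h(k-1)$. Among the indices of these blocks choose $i_1<\dots<i_q<p$, no two of them consecutive. For $s\in[q]$, let $d_s:=c_{i_s}$, and let $B_s$ be the component of $G[B]-E(H_{i_s})$ containing $d_s$. With $B_0:=B$ we have $B_0\supseteq B_1\supseteq\dots\supseteq B_q$, and every edge between $B_s$ and $B\setminus B_s$ is incident with $d_s$.

The \emph{height} of $w\in B$ is the largest $s$ with $w\in B_s$. Two vertices of heights $a<b$ are joined in $G[B]$ by a path that traverses $H_{i_{a+2}},\dots,H_{i_b}$ along the given long paths, and so has length at least $(b-a-1)f$. For large $r^*$ we have $h-1\ge r^{1/5}$. It therefore suffices to find $k$ distinct vertices of $N(B)$, and a neighbor in $B$ of each, such that the heights of these neighbors pairwise differ by at least $h$.

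For $0\le s\le q$, let $V_s$ be the set of vertices of height $s$ other than $d_1,\dots,d_q$. It is non-empty, because $c_0\in V_0$ and $c_{i_s+1}\in V_s$ for $s\ge1$. Its neighbors in $B$ are among $d_s$ and $d_{s+1}$, and only one of these is defined when $s\in\{0,q\}$. Hence the sets
\[
O_j:=N(V_{2hj})\setminus B\qquad(0\le j\le k-1)
\]
have at least $k-2$ elements each, while $O_0$ and $O_{k-1}$ have at least $k-1$. By Hall's theorem, any $k-1$ of these sets have distinct representatives. If their union has at least $k$ elements, then all $k$ sets have distinct representatives, and we are done.

Otherwise, choose $z\in N(B)$ outside this union, and a neighbor $w\in B$ of $z$. The height of $w$ differs from $2hj$ by at least $h$ for at least $k-1$ values of $j$. Distinct representatives of $k-1$ such sets $O_j$, together with $z$, are the required vertices.
\end{proof}

\subsection{Carrying bodies across a frame}

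The following lemma is the heart of the proof. If Lemma~\ref{lem:join} does not apply, we cut the skeleton into parts and give up a few bodies in order to attach the parts to the boundary of the region.

\begin{lemma}\label{lem:carry}
There is an integer $K_0\ge1$ with the following property. Let $B$ be a region, let $Z$ be a frame in $G[B]$, and let $\tau\ge1$. Suppose that a bundle is given in each component of $G[B]-V(Z)$, that every body has weight at most $\tau$, and that the total weight is at least $K_0\tau$. Then $B$ has a bundle of weight at least $\tau$.
\end{lemma}

\begin{proof}
Let $F$ be the skeleton of $Z$. Every leg lies in $V(Z)\cup N(B)$, and we call it \emph{outer} if it lies in $N(B)$. For $z\in V(Z)\cup N(B)$, let $X_z$ be the union of $\{z\}$ and all sheets of $z$ in the given bundles. These sets are connected, pairwise disjoint, and disjoint from all bodies.

For $j\ge0$, a body is of \emph{class $j$} if its weight lies in $(2^{-j-1}\tau,2^{-j}\tau]$. Put $r_j:=\lceil r^*2^{(j+1)/(2k)}\rceil$, and consider the paths of $F$ that join two legs of a body of class $j$. Suppose that $kr_j$ of them are pairwise disjoint. Then $r_j$ of these come from distinct bodies. If such a path joins the legs $x$ and $y$ of a body $Y$, then it is the span of a shunt in $G[X_x\cup Y\cup X_y]$ whose length exceeds the value of $Y$. These shunts are independent, so Lemma~\ref{lem:join} gives a bundle of weight at least $r_j^{2k}2^{-j-1}\tau\ge\tau$. We may therefore assume that, for every $j$, some set $S_j$ of at most $kr_j$ vertices of $F$ meets all these paths.

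Put $T:=t(2k^4)^k$. We process the classes in increasing order. We maintain a partition of $V(F)$ into \emph{parts}, each inducing a subtree of $F$, and a family of disjoint sets of bodies, called \emph{retained groups}, such that the following hold:
\begin{enumerate}
\item No body of a retained group has two legs in one part.
\item If a part contains a leg of a body of a retained group, then there is a retained group all of whose bodies have a leg in this part.
\item The bodies of each retained group have at least $2k^4$ distinct outer legs in total.
\end{enumerate}
At the start there is one part and no retained group.

To process class $j$, split the current parts into \emph{pieces} by deleting the edges of $F$ incident with $S_j$. No body of class $j$ has two legs in one piece. Put two bodies of class $j$ in the same \emph{group} if their legs meet exactly the same pieces. Retain the groups with at least $T$ bodies, and discard the others.

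No $t$ bodies of a group have the same set of outer legs. Otherwise they would form a $K_{k,t}$ minor with the sets $X_z$ of these outer legs and the sets $\bigcup_{z\in\Pi}X_z$, where $\Pi$ ranges over the pieces met by their legs. So a retained group has more than $(2k^4)^k$ distinct sets of outer legs, each of size at most $k$. This gives~(3).

Call a piece \emph{active} if it contains a leg of a retained body of class $j$. A part that contains no active piece is left unchanged. Any other part is partitioned into new parts, each inducing a subtree and containing exactly one active piece. The new partition refines the old one, and (1) and~(2) continue to hold.

Since $F$ has maximum degree at most four, the number of pieces at step $j$ is at most
\[
1+4k(r_0+\dots+r_j)=O\bigl(2^{j/(2k)}\bigr).
\]
A group is determined by at most $k$ pieces. So there are at most $c\,2^{j/2}$ groups of class $j$, for some integer constant $c$, and the total discarded weight is at most
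\[
\sum_{j\ge0}c\,2^{j/2}\cdot T\cdot2^{-j}\tau\le4cT\tau .
\]
With $K_0:=4cT+2$, the retained bodies have total weight at least $2\tau$.

Consider the final partition. Assign each part that contains a leg of a retained body to a group as in~(2). As a body has $k$ legs, at most $k$ parts are assigned to any one group. By~(3), in each retained group we can greedily choose $2k^3$ pairs $(Y,z)$, where $Y$ is a body of the group and $z$ is an outer leg of $Y$, such that the bodies are distinct and the legs are distinct. Give each assigned part $2k^2$ of the pairs of its group, using no pair twice.

Independently for each assigned part $\Pi$, choose one of its pairs $(Y,z)$ uniformly at random. Add $Y\cup\bigcup_{x\in\Pi}X_x$ to the sheet $X_z$, and replace every leg in $\Pi$ by $z$. The enlarged sheets of the vertices of $N(B)$ are connected and pairwise disjoint. Call a retained body \emph{intact} if it was not added to a sheet and its $k$ new legs are distinct. The intact bodies, with their old values, form a bundle in $B$ together with the enlarged sheets.

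A retained body is added to a sheet with probability at most $1/(2k^2)$. By~(1), any two of its legs become equal with probability at most $1/(2k^2)$. Since $1+\binom k2\le k^2$, it is intact with probability at least $1/2$. Hence some choice yields a bundle of weight at least $\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{pro:bundle}
There is a constant $\gamma>0$ such that every region $B$ has a bundle of weight at least $\frac12|B|^\gamma$.
\end{proposition}

\begin{proof}
Let $\delta$ and $m_0$ be given by Proposition~\ref{pro:frame} for $K:=2K_0$. Increase $m_0$ so that $\delta m/10\ge r^*$ and $(\delta m/10)^{2k}\ge m$ whenever $m\ge m_0$. Choose $\gamma\in(0,1]$ with $m_0^\gamma\le2$ and $(\delta/2)^\gamma\ge1/2$.

We use induction on $m:=|B|$. Put $\tau:=m^\gamma/2$. Every region has a bundle of weight one, so we may assume that $\tau>1$, and hence that $m>m_0$. Let $Z$ be a frame in $G[B]$ that separates sets $W_1,\dots,W_K$ of size at least $\delta m$.

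Suppose that $|V(Z)|\ge\delta m/2$. The skeleton has a matching with at least $(|V(Z)|-1)/4\ge\delta m/10$ edges, and these edges are independent shunts. Lemma~\ref{lem:join} with $f=1$ gives a bundle of weight at least $m\ge\tau$.

Now suppose that $|V(Z)|<\delta m/2$. Each component $D$ of $G[B]-V(Z)$ is a smaller region, and so has a bundle of weight at least $|D|^\gamma/2$. The components that meet $W_i$ have at least $\delta m/2$ vertices in total. As $x\mapsto x^\gamma$ is subadditive, their bundles have total weight at least $(\delta m/2)^\gamma/2\ge\tau/2$. This remains true if every value larger than $\tau^{1/(10k)}$ is lowered to $\tau^{1/(10k)}$. After doing so, every body has weight at most $\tau$. No component meets two of the sets $W_i$, so the total weight is at least $K\tau/2=K_0\tau$. Lemma~\ref{lem:carry} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
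Let $R$ be a set of $k$ vertices of $G$ that contains both ends of an edge $xy$. Every component of $G-R$ has neighborhood $R$, so there are fewer than $t$ components. A largest one is a region $B$ with $|B|\ge(n-k)/t$.

Take a bundle in $B$ as in Proposition~\ref{pro:bundle}. All its bodies have $R$ as their set of legs, so there are fewer than $t$ of them. Hence some body $Y$ has a value $f$ with
\[
f^{10k}\ge\frac1{2t}\Bigl(\frac{n-k}{t}\Bigr)^{\gamma}.
\]
The edge $xy$ and a path through $X_x\cup Y\cup X_y$ form a cycle of length greater than $f$. Thus the circumference is at least $n^{\gamma/(20k)}$ once $n$ exceeds a constant. As the circumference is always at least three, a smaller positive exponent works for every $n$.
\end{proof}

\section{$4$-connected graphs with no $K_{4,t}$ minor}\label{sec:four}

In this section we prove Theorem~\ref{thm:four}. We sweep through the graph by partitions into two essentially $2$-connected sets, an idea taken from the chain decompositions of Curran, Lee, and Yu~\cite{CLY}. Two classical results are needed.

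\begin{theorem}[\cite{Seymour}]\label{thm:twopaths}
Let $a_1,b_1,a_2,b_2$ be distinct vertices of a graph $H$ in which every path from $a_1$ to $a_2$ meets every path from $b_1$ to $b_2$. Then there is a set $A\subseteq V(H)\setminus\{a_1,b_1,a_2,b_2\}$ with the following properties. Each component of $H[A]$ has at most three neighbors, and the graph obtained from $H-A$ by making the neighbors of each such component pairwise adjacent can be drawn in a disc with $a_1,b_1,a_2,b_2$ on the boundary in this order.
\end{theorem}

\begin{theorem}[\cite{Thomassen}]\label{thm:tutte}
Let $H$ be a $2$-connected plane graph, let $v$ and $e$ be a vertex and an edge of its outer cycle, and let $u\ne v$ be a vertex. Then $H$ has a path $P$ from $v$ to $u$ through $e$ such that every component of $H-V(P)$ has at most three neighbors, and at most two if it meets the outer cycle.
\end{theorem}

\subsection{Layers}

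Let $G$ be a $4$-connected graph whose longest path has $\ell$ vertices, and fix distinct vertices $x_1,x_2,y_1,y_2$. A set $X\supseteq\{x_1,x_2\}$ is \emph{$x$-anchored} if each of its other vertices has a $2$-fan to $\{x_1,x_2\}$ in $G[X]$. We define \emph{$y$-anchored} sets in the same way. By Menger's theorem, if $X$ is $x$-anchored, $X\subseteq X'$, and every vertex of $X'\setminus X$ has a $2$-fan to $X$ in $G[X']$, then $X'$ is $x$-anchored. An \emph{ear} of $X$ is a path of length at least two that has both ends, and no internal vertex, in $X$.

\begin{lemma}\label{lem:ears}
Let $X$ be $x$-anchored, and consider ears of $X$ with pairwise disjoint interiors and with $m$ internal vertices in total. Then $X$ has two disjoint connected subsets such that at least $m/\ell$ of the ears have one end in each.
\end{lemma}

\begin{proof}
The graph $G[X]+x_1x_2$ is a single edge or is $2$-connected. Hence~\cite{LEC} the set $X$ has a linear order, starting with $x_1$ and ending with $x_2$, in which every other vertex has an earlier and a later neighbor. Say that one ear precedes another if $G[X]$ has an increasing path, possibly trivial, from the later end of the first to the earlier end of the second. This is a partial order, and the ears of a chain lie on one path. By Dilworth's theorem, there is an antichain of at least $m/\ell$ ears.

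Take the union of all increasing paths from $x_1$ to the earlier ends of these ears, and the union of all increasing paths from their later ends to $x_2$. Both are connected, and they are disjoint because the ears form an antichain.
\end{proof}

Call $X$ \emph{good} if it is $x$-anchored and its complement is $y$-anchored. The sets $\{x_1,x_2\}$ and $V(G)\setminus\{y_1,y_2\}$ are good. Let $X_0\subset X_1\subset\dots\subset X_p$ be a maximal chain of good sets from the first of these to the second. Put $Y_i:=V(G)\setminus X_i$, and call $L_i:=X_i\setminus X_{i-1}$ a \emph{layer}.

Every vertex of $L_i$ has a $2$-fan to $X_{i-1}$ and a $2$-fan to $Y_i$ whose paths have all internal vertices in $L_i$. It follows that adding a component of $G[L_i]$ to $X_{i-1}$ gives a good set. So each layer is connected.

\begin{lemma}\label{lem:layer}
For every $i\in[p]$, the set $X_{i-1}$ has an ear with at least $|L_i|/4$ internal vertices, all of them in $L_i$.
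\end{lemma}

\begin{proof}
Write $X:=X_{i-1}$, $L:=L_i$, and $Y:=Y_i$. We first show that an ear $P$ of $X$ and an ear $Q$ of $Y$, both with interior in $L$, cannot be disjoint. Suppose that they are. Let $Y'$ be a maximal $y$-anchored set that contains $Y\cup V(Q)$ and avoids the $x$-anchored set $X':=X\cup V(P)$. By maximality, each component of $G-(X'\cup Y')$ has at most one neighbor in $Y'$. So a $4$-fan from any of its vertices to $X'\cup Y'$ contains a $2$-fan to $X'$. Hence $V(G)\setminus Y'$ is a good set strictly between $X_{i-1}$ and $X_i$, a contradiction.

Next, every $v\in L$ has a $4$-fan to $X\cup Y$ with two ends in $X$ and two in $Y$. To see this, form a digraph with arcs in both directions along the edges of $G[L]$, arcs along the edges from $L$ to $X\cup Y$, arcs from every vertex of $X$ to two new sinks, and arcs from every vertex of $Y$ to two further sinks. Delete at most three vertices other than $v$. If a sink of each kind remains, then $v$ reaches one of them along a $4$-fan to $X\cup Y$. If both sinks of one kind are deleted, then $v$ reaches a sink of the other kind along one of its two $2$-fans. Menger's theorem now gives the required fan.

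Delete all edges with both ends in $X\cup Y$. Introduce new vertices $a_1,a_2,b_1,b_2$, and identify each vertex of $X$ with $a_1$ or $a_2$, and each vertex of $Y$ with $b_1$ or $b_2$, uniformly and independently at random. Call $v\in L$ \emph{free} if it has a $4$-fan to $\{a_1,a_2,b_1,b_2\}$ in the resulting graph $H$. Each $v\in L$ is free with probability at least $1/4$, so we may fix $H$ with at least $|L|/4$ free vertices.

By the first paragraph, Theorem~\ref{thm:twopaths} applies to $H$. Let $A$ be the set it provides, and let $H'$ be the resulting plane graph with the outer cycle $a_1b_1a_2b_2$ added. The free vertices are not in $A$, and they have $4$-fans to $\{a_1,a_2,b_1,b_2\}$ in $H'$. The paths of these fans that end in $a_1$, $b_2$, and $a_2$ lie in the block $J$ of $H'-b_1$ that contains the edge $b_2a_1$. Apply Theorem~\ref{thm:tutte} to $J$ to obtain a path $P$ from $b_2$ to $a_2$ through $b_2a_1$.

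Suppose that a free vertex $v$ lies in a component $D$ of $J-V(P)$. Three paths of its fan give three neighbors of $D$ on $P$. The fourth ends at $b_1$, which lies in the outer face of $J$. So it has an initial segment in $J$ that reaches the outer cycle of $J$. Thus $D$ has a fourth neighbor or meets the outer cycle, a contradiction.

Hence $P-b_2$ is a path from $a_1$ to $a_2$ through all free vertices. Assign each of its edges that is not in $H$ to a component of $H[A]$ adjacent to both ends. A component that is used receives one edge or two consecutive edges, and we replace these by a path through the component. This does not reduce the number of internal vertices. The resulting path of $H$ avoids $b_1$ and $b_2$, and it gives the required ear.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Consider the partial order on the layers generated by putting $L_i$ below $L_j$ whenever $i<j$ and the two layers are adjacent. Layers are connected, so the layers of a chain are all met by one path, and a chain has at most $\ell$ members. By Mirsky's theorem, some antichain $\mathcal A$ has at least $(n-4)/\ell$ vertices in total.

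Let $X$ be the union of $\{x_1,x_2\}$ and all layers strictly below a member of $\mathcal A$. Let $Y$ be the union of $\{y_1,y_2\}$ and all layers strictly above a member of $\mathcal A$. The sets $X$ and $Y$ and the members of $\mathcal A$ are pairwise disjoint. If $L_i$ lies in $X$ or belongs to $\mathcal A$, then all its neighbors in $X_{i-1}$ lie in $X$. Adding the layers in order, we see that $X$ is $x$-anchored. Similarly, $Y$ is $y$-anchored.

By Lemma~\ref{lem:layer}, each $L\in\mathcal A$ contains the interior of an ear of $X$ with at least $|L|/4$ internal vertices. By Lemma~\ref{lem:ears}, at least $(n-4)/(4\ell^2)$ members of $\mathcal A$ are adjacent to both of two disjoint connected subsets of $X$. Each of them also contains the interior of an ear of $Y$. By Lemma~\ref{lem:ears} applied to $Y$, at least $(n-4)/(4\ell^3)$ of them are also adjacent to both of two disjoint connected subsets of $Y$.

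Since $G$ has no $K_{4,t}$ minor, $(n-4)/(4\ell^3)\le t-1$, and so $n\le4t\ell^3$. Bondy and Locke~\cite{BL} proved that a $3$-connected graph with a path of length $l$ has a cycle of length at least $2l/5$. As $\ell\ge5$, the circumference of $G$ is at least
\[
\tfrac25(\ell-1)\ge\tfrac8{25}\,\ell\ge\tfrac8{25}\bigl(n/(4t)\bigr)^{1/3}\ge\tfrac15(n/t)^{1/3}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

We now prove Theorems~\ref{thm:dichotomy} and~\ref{thm:mu}, and then bound the exponent from above.

\subsection{Minor-closed classes}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For $t\ge k$, the graph $K_{k,t}$ is $k$-connected and has circumference $2k$. So the two alternatives exclude each other. If $K_{k,t}\notin\mathcal C$ for some $t$, then no member of $\mathcal C$ has a $K_{k,t}$ minor, and Theorem~\ref{thm:main} gives the second alternative.
\end{proof}

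\subsection{The Colin de Verdi\`ere parameter and linkless embeddings}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
We use three facts, for which see~\cite{HLS}: the parameter $\mu$ does not increase under taking minors, $\mu(K_{k,k})=k+1$ for $k\ge3$, and linklessly embeddable graphs satisfy $\mu\le4$. Thus a graph with $\mu\le k$ has no $K_{k,k}$ minor, and the first statement follows from Theorem~\ref{thm:main}. The second follows from Theorem~\ref{thm:four} with $t=4$, since $\frac15\cdot4^{-1/3}>\frac18$.
\end{proof}

\subsection{The exponent}

The stacking construction of Moon and Moser~\cite{MM} shows that no positive exponent in Theorem~\ref{thm:main} works for all $k$.

\begin{proposition}
For every $k\ge3$ there are arbitrarily large $k$-connected graphs with no $K_{k,k+2}$ minor and with circumference at most $(k+1)n^{\log_k2}$, where $n$ is the number of vertices.
\end{proposition}

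\begin{proof}
Let $G_0:=K_{k+1}$. Obtain $G_{h+1}$ from $G_h$ by adding, for each $k$-clique of $G_h$ that is not contained in $G_{h-1}$ (for every $k$-clique, if $h=0$), a new vertex adjacent to that clique. Then $G_h$ is $k$-connected and has at least $k^h$ vertices. The vertices added in one step are pairwise non-adjacent, and their neighborhoods are cliques. So each step at most doubles the circumference, which is therefore at most $(k+1)2^h$.

The construction gives a tree-decomposition of $G_h$ in which every bag has $k+1$ vertices, adjacent bags share $k$ vertices, and a bag shares distinct sets with its distinct neighbors. Suppose that $X_1,\dots,X_k,Y_1,\dots,Y_{k+2}$ form a $K_{k,k+2}$ minor. Merge $Y_i$ into $X_i$ for $i\in[k-1]$. The sets $X_i$ are now pairwise adjacent, and three sets $Y_j$ remain.

The bags that meet every $X_i$ form a subtree, and the intersection of two adjacent bags of this subtree meets every $X_i$. A bag has at most two $k$-subsets that meet every $X_i$, so the subtree is a path. For each remaining $Y_j$, the sets $X_1,\dots,X_k,Y_j$ are pairwise adjacent, so some bag meets them all. Such a bag has only one $k$-subset that meets every $X_i$, and is thus an end of the path. We obtain three distinct ends, a contradiction.
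\end{proof}

For $k\ge5$, the exponent given by our proof depends on $t$ as well as on $k$. We do not know whether this dependence can be removed.

\end{document}
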